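\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}

\def\A{\mathbb A}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\F{{\mathbb F}_p}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{{\mathbb P}^1(\F)}
\def\NN{{\mathcal N}}
\def\OO{{\mathcal O}}
\def\eps{\varepsilon}
\def\ga{\gamma}
\def\ph{\varphi}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\PSL{{\rm PSL}}
\def\diag{{\rm diag}}
\def\hgt{{\rm ht}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{conj}{Conjecture}

\begin{document}

\title{Joint equidistribution of newforms, given a cube in the level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $B$ be an indefinite quaternion algebra over $\Q$. For $N$ prime to its discriminant, let $Y_N$ be the hyperbolic surface attached to an Eichler order of level $N$, and $\mu_N$ its uniform probability measure. The two degeneracy maps define the Hecke correspondence
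$$\iota_N : Y_N \longrightarrow Y_1\times Y_1 .$$
When $B={\rm M}_2(\Q)$, the surface $Y_N$ is the modular curve $Y_0(N)$ and $\iota_N(z)=(z,Nz)$. A newform $\ph$ of level $N$ and norm one has a mass $|\ph|^2\mu_N$, which is a probability measure on $Y_N$. Kowalski, Michel and VanderKam conjectured in \cite{KMV} that its image in the first factor $Y_1$ tends to $\mu_1$. This is quantum unique ergodicity in the level aspect.

\begin{theo} (Nelson \cite{N}; Nelson, Pitale and Saha, Theorems 1.1 and 1.2 of \cite{NPS})
For holomorphic newforms on $Y_0(N)$, the image of the mass in $Y_0(1)$ tends to $\mu_1$ when $N\to\infty$. The rate is a power of $N$ when $N$ is powerful.
\end{theo}

See also \cite{H}. Nordentoft and Toma ask for much more: the two coordinates of $\iota_N$ should become independent.

\begin{conj} (Nordentoft and Toma, Conjecture 1 of \cite{NT})
For Hecke--Maass newforms $\ph$ of level $N\to\infty$, the measures $(\iota_N)_*(|\ph|^2\mu_N)$ tend to $\mu_1\otimes\mu_1$.
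\end{conj}

They point out that it has a holomorphic counterpart, and they obtain the following conditional result.

\begin{theo} (Nordentoft and Toma, Theorem 1.1 of \cite{NT})
Assume the generalized Riemann hypothesis. If $B$ is a division algebra, the conjecture holds along prime levels, with the rate $(\log N)^{-1/4+\eps}$.
\end{theo}

The conjecture is the automorphic analogue of the mixing conjecture of Michel and Venkatesh for Heegner points (see \cite{MV} and \cite{BBK}), and it meets the same obstacle. The triple product formula expresses its Weyl sums as averages of square roots of central $L$-values, with unknown signs. When the eigenvalue of $\ph$ is bounded and the signs are ignored, even the Lindel\"of hypothesis gives no decay. We know of no sequence of levels along which the conjecture had been proved unconditionally.

\bigskip
We prove it, with no hypothesis, for levels containing a large cube. For every $B$, including ${\rm M}_2(\Q)$, it holds with a {\it power saving} along the levels $p^c$ with $c\geq 3$, uniformly in $p$ and $c$. This settles the depth aspect. When $B$ is a division algebra, it holds along any sequence of levels whose largest cube divisor tends to infinity. The bounds are uniform in the weight and in the eigenvalue. The precise statements are Theorems \ref{main} and \ref{joint}. Cube-free levels, and prime levels in particular, are not reached.

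\bigskip
The proof does not use the triple product formula. Two finite unipotent groups act on the new vector, each of them moving one coordinate of $\iota_N$ and fixing the other. We show that their joint spectrum is a hyperbola $uw=D$. The Weyl sums are then controlled by the quadrilinear form
$$\sum_{u,v} f(u)\,f'(v)\,a(u-v)\,b\Bigl(\frac1u-\frac1v\Bigr),$$
where $a$ depends only on the first test function. In Section \ref{down} we bound this form for arbitrary $f$, $f'$ and $b$, under uniformity conditions on $a$. In Section \ref{up} we check these conditions.

\section{Statement of the result}

\subsection{About the spaces and the test functions}

Put $G=B^\times/\Q^\times$, seen as an algebraic group, and give $[G]=G(\Q)\backslash G(\A)$ its invariant probability measure $\mu$. Fix a maximal order $\OO$, and let $K=\prod K_p$ be the image of $\widehat\OO^\times$. By strong approximation,
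$$X=[G]/K=\OO^1\backslash\PSL_2(\R)$$
is the unit tangent bundle of $Y_1$. At the split primes we identify $\OO_p$ with ${\rm M}_2(\Z_p)$. All levels and moduli are prime to the discriminant of $B$. As usual, $K(q)\subset K_0(q)\subset K$ are the subgroups of elements which are trivial, respectively upper triangular, modulo $q$. Write
$$n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad n^-(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad \ga_q=\begin{pmatrix}1&0\\0&q\end{pmatrix}.$$
Let $\Z_q=\prod_{p|q}\Z_p$. The matrix $\ga_q$, and matrices such as $n(t/q)$ with $t\in\Z_q$, are placed at the primes dividing $q$. The Hecke correspondence is induced by $g\mapsto(g,g\ga_N)$.

We write $e_q(t)=\exp(2\pi it/q)$, $\bar u$ for the inverse of a residue $u$, and $\E$ for an average. Implied constants may depend on $B$ and $\eps$.

Fix a left invariant Riemannian distance $d$ on $\PSL_2(\R)$. For a function $\Psi$ on $[G]$, let $\|\Psi\|$ be the least $C$ such that
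$$\forall g\in[G],\quad\forall u\in\PSL_2(\R),\qquad |\Psi(g)|\leq C\quad{\rm and}\quad|\Psi(gu)-\Psi(g)|\leq C\,d(1,u).$$
If $B={\rm M}_2(\Q)$, let $\hgt(x)$ be the imaginary part of the point of the standard fundamental domain below $x\in X$. Otherwise put $\hgt(x)=1$. The ball of radius $r\leq1$ about $x$ has measure $\gg r^3/\hgt(x)$. Hence a function $F\geq0$ on $X$ with $\|F\|\leq1$ satisfies
\begin{equation}\label{sup}
F(x)\ll\bigl(\hgt(x)\,\mu(F)\bigr)^{1/4}.
\end{equation}
We also need a weak form of the bound of Kim and Sarnak \cite{KS}, transferred to $B$ by the Jacquet--Langlands correspondence: if $\Psi\in L^2(X)$ and $\mu(\Psi)=0$, then
\begin{equation}\label{gap}
\Bigl\|\int_K\Psi(\,\cdot\,k\ga_q)\,dk\Bigr\|_2\ll q^{-1/4}\|\Psi\|_2 .
\end{equation}

\subsection{Newforms and their level}\label{new}

Let $\pi$ be an infinite dimensional cuspidal automorphic representation of $G$, having $K_p$-fixed vectors at the primes ramified in $B$. Let $N$ be the product of its conductors at the other primes. By Casselman's theorem \cite{C}, the finite part of $\pi$ has exactly one line fixed by $K_0(N)$, and no non-zero vector fixed by $K_0(N/p)$ for $p|N$.

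A {\it newform of level $N$} is a smooth vector $\ph\in\pi$, fixed by $K_0(N)$, with $\|\ph\|_2=1$. Its archimedean component is arbitrary, so Maass forms and holomorphic forms are both included.

\subsection{The main result}

Say that an integer $Q$ is {\it suitable} for $N$ in the two following cases:\par
$\centerdot$ $Q$ is a square and $Q^6$ divides $N$,\par
$\centerdot$ $Q$ is a prime and $Q^3$ divides $N$.\par
\noindent Put $c(N)=1$ if $B$ is a division algebra, and $c(N)=N^\eps$ if $B={\rm M}_2(\Q)$.

\begin{theo}\label{main}
There is an absolute constant $\delta>0$ with the following property. Let $\ph$ be a newform of level $N$, and let $Q$ be suitable for $N$. Let $\Psi$ be a function on $X$ with $\mu(\Psi)=0$, and let $\Theta$ be any bounded measurable function on $[G]$, right invariant under $\ga_QK\ga_Q^{-1}\cap\ga_NK\ga_N^{-1}$. Then
$$\int_{[G]}|\ph|^2\,\Psi\,\Theta\,d\mu\ \ll\ c(N)\,Q^{-\delta}\,\|\Psi\|\,\|\Theta\|_\infty .$$
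When $Q$ is a square, one can take $\delta=1/2500$.
\end{theo}

Classically, this says that under the mass of $\ph$ the point $z\in Y_0(1)$ is nearly uniform, and nearly independent of the point $Qz\in Y_0(N/Q)$. The latter determines $Nz\in Y_0(1)$.

\begin{theo}\label{joint}
Let $\ph$ be a newform of level $N$, let $Q$ be suitable for $N$, and let $\Psi_1$, $\Psi_2$ be functions on $X$ with $\|\Psi_i\|\leq1$. Then
$$\int_{[G]}|\ph(g)|^2\,\Psi_1(g)\,\Psi_2(g\ga_N)\,dg=\mu(\Psi_1)\,\mu(\Psi_2)+O\bigl(c(N)\,Q^{-\delta}\bigr).$$
In particular, the conjecture of Nordentoft and Toma and its holomorphic counterpart hold:\par
$\centerdot$ for every $B$, along the prime powers $N=p^c$ with $c\geq3$, with an error $O(N^{-\delta/12})$;\par
$\centerdot$ for every $B$, along levels whose prime factors lie in a fixed finite set;\par
$\centerdot$ for every division algebra $B$, along levels whose largest cube divisor tends to infinity.
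\end{theo}

{\it Proof}, granting Theorem \ref{main}: apply it with $\Psi=\Psi_1-\mu(\Psi_1)$ and $\Theta(g)=\Psi_2(g\ga_N)$. It remains to evaluate $\int|\ph(g)|^2\Psi_2(g\ga_N)dg$. The Atkin--Lehner element $\ga_N\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ acts on $\ph$ by a sign, so this integral is $\int|\ph|^2\Psi_2$, and we apply the theorem again with $\Theta=1$. The products $\Psi_1\otimes\Psi_2$ suffice to test weak convergence.

For $N=p^c$, take $Q=p$ if $c<12$ and $Q=p^{2\lfloor c/12\rfloor}$ otherwise; then $Q\geq N^{2/23}$. In the second case there is a suitable square whose ratio to $N^{1/6}$ is bounded below. Finally, a bound on all the suitable integers bounds the largest cube dividing $N$. $\hfill\Box$

\bigskip
From now on $\mu(\Psi)=0$, $\|\Psi\|\leq1$ and $|\Theta|\leq1$.

\section{Going down to a hyperbola}\label{down}

\subsection{The spectrum of a new vector}

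Let $Q$ be any integer with $Q^3|N$. For $t,s\in\Z_Q$, put
$$x(t)=n(t/Q)\qquad{\rm and}\qquad y(s)=n^-(sN/Q).$$
These matrices belong to
$$H=\Bigl\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\quad\Big|\quad a,d\in\Z_Q^\times,\quad a\equiv d\bmod Q,\quad b\in\tfrac1Q\Z_Q,\quad c\in\tfrac NQ\Z_Q\Bigr\}.$$
The product of an upper right entry and a lower left entry lies in $Q\Z_Q$. It follows that $H$ is a group, and that $(Qb/d,\ Qc/(Nd))\bmod Q$ is a homomorphism from $H$ onto $(\Z/Q)^2$. It sends $x(t)y(s)$ to $(t,s)$. Its kernel $H_0$ and the matrices $\diag(r,1)$, $r\in\Z_Q^\times$, generate the component of $K_0(N)$ at the primes dividing $Q$.

\begin{lemma}\label{hyperbola}
There are $D\in(\Z/Q)^\times$ and vectors $\ph_u\in\pi$ such that
$$\ph\bigl(g\,x(t)y(s)\bigr)=\sum_{u\in(\Z/Q)^\times}\ph_u(g)\,e_Q(tu+sD\bar u).$$
\end{lemma}

{\it Proof}: since $H_0$ fixes $\ph$, we can write $\ph=\sum\ph_{u,w}$, where $(u,w)\in(\Z/Q)^2$, the vector $\ph_{u,w}$ is fixed by $H_0$, and $x(t)y(s)$ acts on it by $e_Q(tu+sw)$. The matrix $\diag(r,1)$ fixes $\ph$ and sends $\ph_{u,w}$ to $\ph_{u/r,\,rw}$.

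Let $S\subset(\Z/Q)^2$ be stable under all the maps $(u,w)\mapsto(u/r,rw)$. The projection $\ph_S=\sum_S\ph_{u,w}$ is fixed by $K_0(N)$ and has the same archimedean component as $\ph$. By Section \ref{new} it is a multiple of $\ph$, so it is $0$ or $\ph$. Taking for $S$ the level sets of $uw$, we see that only one value $uw=D$ occurs.

Let $p|Q$. If $S$ is defined by $p|w$, then $\ph_S$ is fixed by $n^-(\frac Np\Z_p)$, hence by $K_0(N/p)$. If $S$ is defined by $p|u$, then $\ph_S$ is fixed by $n(\frac1p\Z_p)$, hence by $\ga_pK_0(N/p)\ga_p^{-1}$. In both cases $\ph_S=0$. So $D$ is a unit. $\hfill\Box$

\bigskip
\noindent{\bf NB:} discarding the terms whose invariance is too large for the conductor is the device used for trilinear forms in Section 4.3 of \cite{Ny}. In the Kirillov model, the lemma is a form of the stability of $\eps$-factors under twists of small conductor.

\bigskip
By Parseval's identity, the lemma gives
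\begin{equation}\label{marginal}
\E_t\,|\ph(gx(t))|^2=\sum_u|\ph_u(g)|^2=\E_s\,|\ph(gy(s))|^2 .
\end{equation}

\subsection{A quadrilinear form}

For functions on $\Z/Q$, with the norm $|f|_2=(\sum|f|^2)^{1/2}$, define
$$\Lambda(f,f',a,b)=\sum_{u,v\in(\Z/Q)^\times}f(u)f'(v)\,a(u-v)\,b(\bar u-\bar v),\qquad
\NN(a)=\sup_{|f|_2,|f'|_2,|b|_2\leq1}|\Lambda(f,f',a,b)| .$$
Then $\NN$ is a seminorm. The Cauchy--Schwarz inequality, with $f$ paired with $b$ and $f'$ with $a$, gives
\begin{equation}\label{trivial}
|\Lambda(f,f',a,b)|^2\leq|f|_2^2\,|f'|_2^2\,|b|_2^2\ \max_v\sum_{u\,:\,f(u)\neq0}|a(u-v)|^2 ,
\end{equation}
and likewise with $f$ and $f'$ exchanged. In particular $\NN(a)\leq|a|_2$.

For a modulus $q$ and $h\in\Z/q$, put
$$W_{q,h}\Psi(g)=\E_{t\in\Z_q}\Psi\bigl(gn(t/q)\bigr)e_q(ht),\qquad{\rm and\ let}\qquad a^g(h)=W_{Q,h}\Psi(g).$$
By Parseval's identity $|a^g|_2\leq1$.

\begin{lemma}\label{reduction}
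If $Q^3|N$, then $\ \displaystyle\Bigl|\int|\ph|^2\Psi\Theta\,d\mu\Bigr|\leq\int|\ph(g)|^2\,\NN(a^g)\,dg$. The function $F(g)=\NN(a^g)$ is right invariant under $K_0(Q^2)$, and $\|F\|\leq1$.
\end{lemma}

{\it Proof}: the group $\ga_QK(Q)\ga_Q^{-1}$ lies in $K$ and is normalized by the $x(t)$, so it does not change $a^g$. Together with the diagonal matrices of $K$, it generates $K_0(Q^2)$. A diagonal matrix replaces $a^g(h)$ by $a^g(rh)$ for a unit $r$, and this does not change $\NN$. The bound on $\|F\|$ follows from $\NN(a)\leq|a|_2$.

Now translate the integral by $x(t)y(s)$ and average. As $y(s)\in K$, we have $\Psi(gx(t)y(s))=\Psi(gx(t))$. As $H/H_0$ is abelian and $\Theta$ is invariant under $H_0$ and $x(t)$, we have $\Theta(gx(t)y(s))=\Theta(gy(s))$. By Lemma \ref{hyperbola} the integral is
$$\int\sum_{u,v}\ph_u(g)\overline{\ph_v(g)}\,a^g(u-v)\,b^g(\bar u-\bar v)\,dg,\qquad b^g(w)=\E_s\Theta(gy(s))e_Q(sDw).$$
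Since $|b^g|_2\leq1$, it is bounded by $\int\sum_u|\ph_u|^2F$. By (\ref{marginal}) and the invariance of $F$ under $y(s)$, this equals $\int|\ph|^2F$. $\hfill\Box$

\subsection{The square case}

Let $Q=R^2$. Given $f$ on $\Z/Q$ and an integer $h$, define $f_h$ on $\Z/R$ by $f_h(\xi)=Rf(h+R\xi)$. Up to a translation, which will not matter, it depends only on $h\bmod R$. We have $\E_h\E_\xi|f_h(\xi)|^2=|f|_2^2$. For a function $\phi$ on $\Z/R$, write
$$\widehat\phi(\omega)=\E_\xi\,\phi(\xi)e_R(-\omega\xi)\qquad{\rm and}\qquad\partial_\tau\phi(\xi)=\phi(\xi+\tau)\overline{\phi(\xi)}.$$

\begin{lemma}\label{square}
Let $\Delta,T\geq1$. Assume that $|a|_2\leq1$ and that $a(h)=0$ when $\gcd(h,R)>\Delta$. Put
$$m=R^2\sum_{h\bmod Q}|a(h)|^4\qquad{\rm and}\qquad m'=\E_{h\bmod R}\sum_{\omega\bmod R}|\widehat{a_h}(\omega)|^4 .$$
Then
$$\NN(a)\ll m^{1/4}T^{-1/2}+R^\eps T^2\Bigl(R^{-1/10}+R^{1/5}(\Delta m')^{1/4}+R^{-1/20}m^{1/4}\Bigr).$$
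\end{lemma}

The proof begins with differencing, as in \cite{Go}. We then use the variation of the slopes to get down to ordinary Fourier coefficients, in the spirit of \cite{P} and of the work of Christ \cite{Ch} over $\R$.

\medskip
{\it Proof}: take $f,f',b$ of norm at most one. The set where $|f|>T/R$ has at most $R^2/T^2$ elements. By (\ref{trivial}) and Cauchy--Schwarz it contributes at most $m^{1/4}T^{-1/2}$ to $\Lambda$. The same holds for $f'$. So we may assume that $|f_u|\leq T$ and $|f'_v|\leq T$ everywhere.

Let $u,v$ run through integers representing $(\Z/R)^\times$. The inverse of $u+R\xi$ modulo $R^2$ is $\bar u-R\bar u^2\xi$, so
$$\Lambda=R^{-2}\sum_{u,v}\E_{\xi,\eta}\ f_u(\xi)\,f'_v(\eta)\,a_{u-v}(\xi-\eta)\,b_{\bar u-\bar v}(\bar v^2\eta-\bar u^2\xi).$$
The last factor is invariant under $(\xi,\eta)\mapsto(\xi+u^2s,\eta+v^2s)$. Average over $s\in\Z/R$ and remove this factor by Cauchy--Schwarz:
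$$|\Lambda|^2\leq R^{-2}\sum_{u,v}\E_s\,\E_{\xi,\eta}\ \partial_{u^2s}f_u(\xi)\ \partial_{v^2s}f'_v(\eta)\ \partial_{(u^2-v^2)s}a_{u-v}(\xi-\eta).$$
For $h,r,\omega\in\Z/R$, put $A_\omega(h,r)=|\widehat{\partial_{hr}a_h}(\omega)|$. By Fourier expansion, the average over $\xi,\eta$ is bounded by
$$\frac12\sum_\omega\Bigl(|\widehat{\partial_{u^2s}f_u}(-\omega)|^2+|\widehat{\partial_{v^2s}f'_v}(\omega)|^2\Bigr)A_\omega\bigl(u-v,(u+v)s\bigr).$$
The first weight does not depend on $v$, the second does not depend on $u$, and each has sum at most $T^4$ over $\omega$. With $h=u-v$ we have $(u+v)s=s(2u-h)=(-s)(-2v-h)$. Therefore
\begin{equation}\label{lines}
|\Lambda|^2\leq T^4\ \E_{u,s\in\Z/R}\ \max_\omega L_\omega(u,s),\qquad{\rm where}\quad L_\omega(u,s)=\E_hA_\omega\bigl(h,s(2u-h)\bigr).
\end{equation}

We need three bounds on $A_\omega$:
\begin{equation}\label{three}
L_\omega(u,s)\leq1,\qquad\sum_\omega\E_{h,r}A_\omega(h,r)^2\leq m,\qquad\E_{h,r}A_\omega(h,r)^2\leq\Delta m'.
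\end{equation}
The first holds because $A_\omega(h,r)\leq\E|a_h|^2$, and the second because $\sum_\omega A_\omega(h,r)^2\leq\E|a_h|^4$. For the third, $r\mapsto hr$ is at most $\Delta$ to one when $a_h\neq0$, and
$$\E_\tau|\widehat{\partial_\tau a_h}(\omega)|^2=\sum_z|\widehat{a_h}(z)|^2|\widehat{a_h}(z-\omega)|^2\leq\sum_z|\widehat{a_h}(z)|^4 .$$

The $s$ with $\gcd(s,R)>R^{1/5}$ contribute $O(R^{-1/5+\eps})$ to the average in (\ref{lines}). For the others, expand $A_\omega$ in Fourier series on $(\Z/R)^2$:
$$L_\omega(u,s)=\sum_{j\bmod R}\widehat{A_\omega}(js,j)\,e_R(2jsu).$$
There are $O(R^{2/5+\eps})$ residues $j$ of additive order at most $R^{2/5}$. By (\ref{three}) they contribute $O(R^{2/5+\eps}(\Delta m')^{1/2})$ for every $\omega,u,s$. Let $L'_\omega$ be the sum of the remaining terms. The map $j\mapsto2js$ is at most $2R^{1/5}$ to one, so
$$\E_u|L'_\omega(u,s)|^2\leq2R^{1/5}\sum_{{\rm ord}(j)>R^{2/5}}|\widehat{A_\omega}(js,j)|^2 .$$
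As $s$ runs through $\Z/R$, the product $js$ takes each value with probability at most $R^{-2/5}$. Average over $s$ and sum over $\omega$: by (\ref{three}) the result is at most $2R^{-1/5}m$. Since $\max_\omega|L'_\omega|^2\leq\sum_\omega|L'_\omega|^2$, we conclude that
$$|\Lambda|^2\ll R^\eps T^4\bigl(R^{-1/5}+R^{2/5}(\Delta m')^{1/2}+R^{-1/10}m^{1/2}\bigr).\eqno\Box$$

\subsection{The prime case}

Let $Q=p$ be a large prime. We use Shkredov's explicit form of Bourgain's incidence theorem for hyperbolas. By Theorem 1 of \cite{Sh}, if each $z_i$ runs through a subset of $\F$ with $O(n)$ elements, then
\begin{equation}\label{shk}
\#\bigl\{(z_1+z_2)(z_3+z_4)=1\bigr\}\ll n^4/p+n^{3-1/25}.
\end{equation}

\begin{lemma}\label{prime}
For $0<\eta\leq1/2$ there is $\delta>0$ with the following property. Assume that $|a|_2\leq1$ and that, for all $h,t\in\F$ and all characters $\chi$ of $\F^\times$,
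$$|a(h)|\leq p^{-\eta}\qquad{\rm and}\qquad\Bigl|\sum_{z\neq0}a(z)\chi(z)e_p(tz)\Bigr|\leq p^{1/2-\eta}.$$
Then $\NN(a)\ll_\eta p^{-\delta}$.
\end{lemma}

{\it Proof}: take $f,f',b$ of norm at most one. The terms $u=v$ contribute at most $|a(0)|$, so we may assume that $a(0)=b(0)=0$.

\medskip
{\it Thin pieces.} Cut each of the four functions into $O(\log p)$ pieces. For a power of two $n<p$, the piece of index $n$ carries the values of modulus in $((2n)^{-1/2},n^{-1/2}]$. What is left has index $p$. A piece of index $n$ is bounded by $n^{-1/2}$ and supported on at most $2n$ points. Call it thin if $n<p^{19/20}$.

Take pieces of $f,f',a,b$ with indices $n_1,\dots,n_4$, at least one of them thin. Put $n=\max n_i$ and $\rho=n/\min n_i$. Then $n\leq\rho p^{19/20}$, and $n\gg p^{2\eta}$ unless the piece of $a$ is zero. Their contribution is at most $I/\sqrt{n_1n_2n_3n_4}$, where $I$ counts the pairs $(u,v)$ for which $u$, $v$, $h=u-v$ and $w=\bar u-\bar v$ lie in the four supports.

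Any two of these four quantities determine at most two pairs. Using the two smallest supports, we see that the contribution is $O(\rho^{-1/2})$. On the other hand, two pairs $(u,v)$ and $(u',v)$ with the same $v$ give a solution of $(u-h)(\bar u'-w')=1$. By Cauchy--Schwarz and (\ref{shk}), $I^2\ll n(n^4/p+n^{3-1/25})$. So the contribution is
$$\ll\min\Bigl(\rho^{-1/2},\ \rho^{5/2}\bigl(p^{-1/40}+p^{-\eta/25}\bigr)\Bigr),$$
which saves a power of $p$ whatever $\rho$ is.

\medskip
{\it The remaining pieces.} Remove the thin pieces from $a$ and $b$, and multiply what remains by $\sqrt p$. We get functions $\alpha$ and $\beta$, bounded by $p^{1/40}$, of mean square at most one. Only $O(p^{19/20})$ values have been removed, so
\begin{equation}\label{toric}
A(\chi,t):=\E_h\,\alpha(h)\chi(h)e_p(th)\ll p^{-\eta}+p^{-1/40}.
\end{equation}
We have to bound the operator norm of the matrix $M(u,v)=p^{-1}\alpha(u-v)\beta(\bar u-\bar v)$. Let $\Omega$ be the set of quadruples of distinct points of $\PP$, with its uniform probability. On $\Omega$ define
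$${\bf a}(u_1,u_2,u_3,u_4)=\alpha(u_1-u_2)\,\overline{\alpha(u_3-u_2)}\,\alpha(u_3-u_4)\,\overline{\alpha(u_1-u_4)},$$
with the value $0$ if some $u_i$ is $\infty$. Define ${\bf b}$ in the same way from $\beta$ and the points $1/u_i$. Both are bounded by $p^{1/10}$. Separating the terms with $u_1=u_3$ or $u_2=u_4$, we get
$$\|M\|_{\rm op}^4\leq{\rm tr}\,(MM^*)^2\ll|\E_\Omega\,{\bf ab}|+p^{-4/5}.$$

The group $\SL_2(\F)$ acts on $\Omega$. The function ${\bf a}$ is invariant under the upper unipotent subgroup, and ${\bf b}$ under the lower one. Let $P^+$, $P^-$ and $P$ be the averages over these two subgroups and over the whole group. The equation $n(z_1)n^-(z_2)n(z_3)n^-(z_4)=1$ has $2p-1$ solutions, so the trace of $(P^+P^-)^2$ in the regular representation is at most $2$. Every non-trivial irreducible representation occurs there at least $(p-1)/2$ times. As in \cite{SX}, it follows that $\|P^+P^--P\|_{\rm op}\ll p^{-1/4}$. Hence
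$$|\E_\Omega\,{\bf ab}|\ll\|P{\bf a}\|_2\,\|P{\bf b}\|_2+p^{-1/20}.$$

Let $h_1,\dots,h_4$ be the four differences in the definition of ${\bf a}$, and $r=u_1-u_3=h_1-h_2=h_4-h_3$. Let $\chi_2$ be the Legendre symbol. There are $2(p-2)$ orbits on $\Omega$, all of the same size. They are distinguished by the cross-ratio $\lambda=h_1h_3/(h_2h_4)$ and the sign $\epsilon=\chi_2(h_1h_2r)$. So
$$\|P{\bf a}\|_2^2\leq\sum_\chi\sum_{i=0,1}\bigl|\E_\Omega\,{\bf a}\,\chi(\lambda)\,\epsilon^i\bigr|^2 .$$
For fixed $r$, the sum defining the last average is, up to a sign, the product of an autocorrelation of $\alpha\chi\chi_2^i$ and one of $\alpha\chi$. By Cauchy--Schwarz in $r$, the average is $O\bigl((S_{\chi\chi_2^i}S_\chi)^{1/2}\bigr)$, where $S_\chi=\sum_t|A(\chi,t)|^4$. Thus $\|P{\bf a}\|_2^2\ll\sum_\chi S_\chi^2$.

An unordered pair is determined by its sum and its product, so orthogonality gives $\sum_\chi S_\chi\leq2$. By Parseval's identity $S_\chi\leq\max|A|^2$. Therefore $\|P{\bf a}\|_2\ll\max|A|$. Inversion normalizes $\SL_2(\F)$, so the same computation gives $\|P{\bf b}\|_2\ll1$. We conclude with (\ref{toric}). $\hfill\Box$

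\section{Going up to the mass of the newform}\label{up}

\subsection{The mass in the cusp}

\begin{lemma}\label{cusp}
For every divisor $q$ of $N$, we have $\ \int|\ph(g)|^2\,\hgt(g\ga_q)^{1/4}\,dg\ll c(N)$.
\end{lemma}

{\it Proof}: we may assume that $B={\rm M}_2(\Q)$, and we follow Soundararajan \cite{So}. The vector $\ph'(g)=\ph(g\ga_q^{-1})$ is spherical outside $N$. Let $M(Y)$ be its mass in the region $\hgt>Y$. It is enough to prove that $M(Y)\ll N^\eps Y^{-1/3}$ for $Y\geq1$.

Unfold this region, apply Parseval's identity, and factor the Whittaker function of $\ph'$. We get
$$M(Y)=\int_0^\infty S_N(x/Y)\,d\nu(x),\qquad S_N(x)=\sum_{m\leq x,\ (m,N)=1}|\lambda(m)|^2 .$$
Here the $\lambda(m)$ are the Hecke eigenvalues, and the positive measure $\nu$ comes from the places dividing $N\infty$ and does not depend on $Y$. Since $M(1)\leq1$, it suffices to prove that $S_N(x/Y)\ll N^\eps Y^{-1/3}S_N(x)$.

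Extend $\lambda$ from the integers prime to $N$ to a multiplicative function, by putting $\lambda(p^{2j})=(-1)^j$ and $\lambda(p^{2j+1})=0$ for $p|N$. It then satisfies $\lambda(m)\lambda(n)=\sum_{d|(m,n)}\lambda(mn/d^2)$ for all $m,n$. For any such function, Theorem 3 of \cite{So} says that $S(x)=\sum_{m\leq x}|\lambda(m)|^2$ satisfies
$$S(x/Y)\leq10^8(1+\log Y)Y^{-1/2}S(x)\ll Y^{-1/3}S(x).$$
Now $S(x)=\sum_{d|N^\infty}S_N(x/d^2)$, and the terms with $d>d_0$ contribute
$$\ll S(x)\sum_{d|N^\infty,\ d>d_0}d^{-2/3}\leq S(x)\,d_0^{-1/3}\prod_{p|N}(1-p^{-1/3})^{-1}.$$
For some $d_0\ll N^\eps$ their contribution is at most $S(x)/2$. Then $S(x)\leq2d_0S_N(x)$, and the claim follows since $S_N\leq S$. $\hfill\Box$

\subsection{From $\Psi$ to its coefficients}

On average over $g$, the coefficients $W_{q,h}\Psi(g)$ have square root cancellation in $L^4$.

\begin{lemma}\label{four}
For every $q$ and $h$, we have $\ \|W_{q,h}\Psi\|_4^4\ll q^\eps\,\bigl(\gcd(h,q)/q\bigr)^2$.
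\end{lemma}

{\it Proof}: let $\Phi$ be any bounded function on $[G]$, invariant under the component $I_p$ of $K_0(p)$ at $p$. We claim that for $k\geq1$ and $p\nmid h$,
\begin{equation}\label{local4}
\|W_{p^k,h}\Phi\|_4^4\leq C_k\,p^{-2k}\|\Phi\|_4^4,\qquad{\rm where}\quad C_1=14,\quad C_k=(k+2)\,C_{\lceil k/2\rceil}\quad(k\geq2).
\end{equation}
Translation by $\diag(h,1)$ shows that the left side does not depend on $h$.

Let us first deduce the lemma. For $0\leq i<k$, the function $\Phi'(g)=\E_{r\in\Z_p}\Phi(gn(r)\ga_{p^i}^{-1})$ is, by the Iwahori factorization, the $I_p$-average of a translate of $\Phi$. Moreover
$$W_{p^k,p^ih}\Phi(g)=W_{p^{k-i},h}\Phi'(g\ga_{p^i}).$$
So (\ref{local4}) bounds all the operators $W_{p^k,h}$ with $h\neq0$, and $W_{p^k,0}$ has norm at most one. The operator $W_{q,h}$ is a composite of these local operators, each of which preserves invariance at the other primes. Since $C_k\ll2^{\eps k}$, the product of the constants is $O(q^\eps)$.

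\medskip
{\it The case $k=1$.} For $g\in[G]$, define $F$ on $\PP$ by $F(\kappa\cdot0)=\Phi(g\ga_p\kappa\ga_p^{-1})$, $\kappa\in K_p$. Then $F(t)=\Phi(gn(t/p))$ for $t\in\F$, and translating $g$ by $\ga_pK_p\ga_p^{-1}$ moves $F$ by $\GL_2(\F)$. Let $F_0$ be $F$ minus its mean. It lies in the Steinberg representation ${\rm St}\subset\ell^2(\PP)$. The quantity $p^2\sum_{h\neq0}|W_{p,h}\Phi(g)|^4$ is at most the squared norm of the projection of $F_0\otimes\overline{F_0}$ on the vectors fixed by $n(\F)$.

The average of the conjugates of this projection acts on an irreducible representation $\varrho$ by the scalar $\dim\varrho^{n(\F)}/\dim\varrho$. This is at most $2/p$ for every non-trivial constituent of ${\rm St}\otimes{\rm St}$. The trivial component of $F_0\otimes\overline{F_0}$ has squared norm $|F_0|_2^4/p$. So the average of our quantity is at most $3|F|_2^4/p\leq3(p+1)^2p^{-1}\E|F|^4$. Integrating over $g$ gives (\ref{local4}).

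\medskip
{\it The case $k\geq2$.} Put $k_1=\lceil k/2\rceil$ and $k_2=k-k_1$. Let $J$ be the component at $p$ of $\ga_{p^{k_1}}K(p^{k_1})\ga_{p^{k_1}}^{-1}$. It lies in $I_p$ and is normalized by $n(p^{-k_1}\Z_p)$. So $W=W_{p^{k_1},1}\Phi$ satisfies
$$\forall t\in\Z_p,\quad\forall j\in J,\qquad W\bigl(gn(t/p^{k_1})j\bigr)=e_{p^{k_1}}(-t)\,W(g).$$
We also have
$$W_{p^k,1}\Phi(g)=\E_{z\bmod p^{k_2}}A_g(z),\qquad{\rm where}\quad A_g(z)=W\bigl(gn(z/p^k)\bigr)e_{p^k}(z).$$
Take $b=z/p^k$, $c=p^{2k-k_2}s$ and $r=p^{k_1}s'$, with $s,s'\in\Z_p$. In the identity
$$n^-(c)\,n(b)=n(b-cb^2)\begin{pmatrix}1-cb+c^2b^2&c^2b^3\\c&1+cb\end{pmatrix}$$
the last matrix is in $J$. Hence $n^-(c)\,\diag(1+r,1)\,n(b)\in n(b)\,n(rb-cb^2)J$, and
$$W_{p^k,1}\Phi\bigl(g\,n^-(c)\,\diag(1+r,1)\bigr)=\E_zA_g(z)\,e_{p^{k_2}}(sz^2-s'z).$$
Average the fourth power of the modulus over $s$ and $s'$, as in Zygmund's classical argument. Only the quadruples with
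$$z_1+z_2\equiv z_3+z_4\qquad{\rm and}\qquad2(z_1-z_3)(z_1-z_4)\equiv0\pmod{p^{k_2}}$$
remain. When one coordinate is fixed, there are at most $2(k_2+1)p^{k_2}$ of them. By the inequality of the means, the average is at most $(k+2)p^{-2k_2}\E_z|A_g(z)|^4$. Integrating over $g$ completes the induction. $\hfill\Box$

\subsection{From $\mu$ to $|\ph|^2\mu$}

We can now prove Theorem \ref{main} when $Q=R^2$ and $Q^6|N$. Put $F(g)=\NN(a^g)$. We first show that
\begin{equation}\label{haar}
\mu(F)\ll R^{-1/300+\eps}.
\end{equation}
Write $a^g=a'+a''$, where $a''$ is the part supported on $\gcd(h,R)>\Delta$. For $d|R$, Parseval's identity gives
$$\int\sum_{d|h}|a^g(h)|^2dg=\|W_{d,0}\Psi\|_2^2=\E_{r\bmod d}\bigl\langle\Psi(\,\cdot\,n(r/d)),\Psi\bigr\rangle\ll d^{-1/2+\eps}.$$
Indeed, if $r/d$ has denominator $d'$, then $n(r/d)\in K\ga_{d'^2}K$, and (\ref{gap}) applies. Summing over the divisors $d>\Delta$ of $R$, we get $\int|a''|_2\,dg\ll R^\eps\Delta^{-1/4}$.

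Let $m$ and $m'$ be the quantities of Lemma \ref{square} for $a'$. On the support of $a'$ we have $\gcd(h,Q)\leq\Delta^2$. Moreover, writing $t=\omega+Rt'$ in the definition of $a^g$, we find
$$|\widehat{a^g_h}(\omega)|=\bigl|W_{R,h}\Psi\bigl(gn(\omega/Q)\bigr)\bigr|.$$
So Lemma \ref{four}, for the moduli $Q$ and $R$, gives
$$\int m\,dg\ll R^\eps\Delta^2\qquad{\rm and}\qquad\int m'\,dg\ll R^{-1+\eps}\Delta .$$
By Lemma \ref{square} and H\"older's inequality,
$$\mu(F)\ll R^\eps\bigl(\Delta^{-1/4}+\Delta^{1/2}T^{-1/2}+T^2\Delta^{1/2}R^{-1/20}\bigr).$$
The choice $\Delta=R^{1/75}$ and $T=R^{1/50}$ proves (\ref{haar}).

\bigskip
To replace $\mu$ by the mass of $\ph$, we use Lemma \ref{hyperbola} a second time, with the modulus $q=Q^2$. This is allowed since $q^3|N$. The function $F$ is invariant under $K_0(q)$, which contains $n^-(\frac Nq\Z_q)$. So (\ref{marginal}) gives
$$\int|\ph|^2F\,d\mu=\int|\ph(g)|^2\ \E_tF\bigl(gn(t/q)\bigr)\,dg .$$
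The $n(t/q)$ represent $q$ of the $q\prod_{p|q}(1+1/p)$ cosets of $K_0(q)$ in $\ga_qK\ga_q^{-1}$. As $F\geq0$,
$$\E_tF\bigl(gn(t/q)\bigr)\ll q^\eps F^\natural(g\ga_q),\qquad{\rm where}\quad F^\natural(x)=\int_KF(xk\ga_q^{-1})\,dk .$$
Now $F^\natural$ is a function on $X$, with $\|F^\natural\|\leq1$ and $\mu(F^\natural)=\mu(F)$. By (\ref{sup}), (\ref{haar}) and Lemma \ref{cusp},
$$\int|\ph|^2F\,d\mu\ll c(N)\,R^{-1/1200+\eps}.$$
With Lemma \ref{reduction}, this proves Theorem \ref{main} when $Q$ is a square.

\subsection{The other case}

When $Q=p$ and we only know that $p^3|N$, there is no room for a second use of Lemma \ref{hyperbola}. We need a bound for individual $g$.

\begin{lemma}\label{amplify}
There is an absolute $\eta>0$ with the following property. Let $\theta(t)$ be either $e_p(ht)$, or $\chi(t-t_0)$ with $\chi$ non-trivial. If $\hgt(g\ga_p)\leq p^\eta$, then
$$\E_{t\in\F}\,\Psi\bigl(gn(t/p)\bigr)\,\theta(t)\ll p^{-\eta}.$$
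\end{lemma}

We use the amplifier of Iwaniec and Sarnak \cite{IS}, together with the decay of a $p$-adic matrix coefficient, as in \cite{HS}.

\medskip
{\it Proof}: we may take $p$ large. Put $x=g\ga_p$ and $Y=\hgt(x)$. Choose a representative $x=x_\infty k$, with $k\in K$ and $x_\infty$ above a fixed fundamental domain (the standard one if $B$ is split). For a function $\Phi$ on $X$, put
$$W\Phi(x)=\E_t\,\Phi(xn(t)\ga_p^{-1})\,\theta(t).$$
We want to bound $W\Psi(x)$. If $\theta=1$, it is $\int_K\Psi(x\kappa\ga_p)d\kappa+O(1/p)$, and (\ref{sup}) and (\ref{gap}) suffice. So assume that $\theta$ is not constant, and put $\theta(\infty)=0$.

Let $L\leq p^{1/30}$ be a small fixed power of $p$, and assume that $Y\leq L^{1/8}$. For $r\leq1$, let $\ell(\Phi)$ be the average of $W\Phi(xu)$ over the $u\in\PSL_2(\R)$ with $d(1,u)\leq r$. Then $|W\Psi(x)-\ell(\Psi)|\leq r$.

\medskip
{\it Unfolding.} For $m$ prime to $p$ and to the discriminant, let $T(m)$ be the Hecke operator, normalized by $m^{-1/2}$. Let ${\mathcal A}$ be a real linear combination of these operators, and write ${\mathcal A}^2=\sum y_mT(m)$. Let $\OO(m)$ be the set of $\sigma\in\OO$ of norm $\pm m$ such that the entries of $x_\infty^{-1}\sigma x_\infty$ are $O(\sqrt m)$. Such a $\sigma$ has size $O(Y\sqrt m)$, so $\#\OO(m)\ll Y^4m^2$. Let $\tilde\sigma$ be the reduction of $k_p^{-1}\sigma k_p$ modulo $p$. We claim that
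\begin{equation}\label{unfold}
|\ell({\mathcal A}\Phi)|^2\ll r^{-3}\,\|\Phi\|_2^2\ \sum_m\frac{|y_m|}{\sqrt m}\sum_{\sigma\in\OO(m)}|\langle\tilde\sigma\theta,\theta\rangle| ,
\end{equation}
where the scalar product uses the uniform probability on $\PP$.

Indeed, define $\vec\Phi:[G]\to L^2(\PP)$ by $\vec\Phi(y)(\kappa\cdot0)=\Phi(y\kappa\ga_p^{-1})$ for $\kappa\in K_p$. Its $L^2$ norm is $\|\Phi\|_2$. Let $V$ be the vector valued function on $G(\A)$ which is the product of the normalized characteristic function of the ball at infinity, of the kernel of ${\mathcal A}$ at the finite places other than $p$, and of $y_p\mapsto1_{K_p}(y_p)\,y_p^{-1}\bar\theta$. Then
$$\ell({\mathcal A}\Phi)=\frac{p+1}p\int_{[G]}\Bigl\langle\vec\Phi(y),\sum_{\sigma\in G(\Q)}V(x^{-1}\sigma y)\Bigr\rangle dy .$$
Apply Cauchy--Schwarz and unfold the squared norm of the sum over $\sigma$: this is (\ref{unfold}).

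\medskip
{\it Counting.} By Weil's bounds, $\langle\tilde\sigma\theta,\theta\rangle\ll p^{-1/2}$, unless $\tilde\sigma$ acts as a translation (for additive $\theta$) or preserves $\{t_0,\infty\}$ (for multiplicative $\theta$). Call such a $\sigma$ exceptional. Let $m\leq16L^4$.

For multiplicative $\theta$, the exceptional elements reduce into two cosets of a split torus. Fix $\sigma_0\in\OO(m)$ in one coset, let $\sigma_0^\iota$ be its quaternionic conjugate, and consider the products $\sigma\sigma_0^\iota$ with $\sigma\in\OO(m)$ in the same coset. They reduce into the torus. Their additive commutators lie in $p\OO$ and have size $O(Y^2m^2)=o(p)$, so they vanish. If one of these products has discriminant zero, it is scalar modulo $p$, hence scalar because of its size. So they are all integers of one quadratic field, or of $\Q\times\Q$, with norm $\pm m^2$ and with both conjugates $O(m)$. There are $O(m^\eps)$ ideals of norm $m^2$, and each has $O(1)$ such generators. So $\OO(m)$ has $O(m^\eps)$ exceptional elements.

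For additive $\theta$, an exceptional $\sigma$ has a discriminant which is $O(m)$ and divisible by $p$, hence zero. So $\sigma$ is scalar, or else $B={\rm M}_2(\Q)$ and $\sigma$ is parabolic. Assume for now that no exceptional parabolic element occurs for $m\leq16L^4$.

Take ${\mathcal A}=\sum_l\pm T(l^{j_l})$, where $l$ runs through the primes of $[L,2L]$ and $j_l\in\{1,2\}$. Then $y_m=0$ for $m>16L^4$, $\sum|y_m|m^{-1/2}\ll L$ and $\sum|y_m|\ll L^2$. The double sum in (\ref{unfold}) is therefore $\ll L^{1+\eps}+p^{-1/2}Y^4L^8\ll L^{1+\eps}$. Using also (\ref{unfold}) with ${\mathcal A}=1$, we get
\begin{equation}\label{two}
\ell({\mathcal A}\Phi)\ll r^{-3/2}L^{1/2+\eps}\|\Phi\|_2\qquad{\rm and}\qquad\ell(\Phi)\ll r^{-3/2}Y^2\|\Phi\|_2 .
\end{equation}

\medskip
{\it Spectral decomposition.} Let $Z\geq1$. The first derivatives of $\Psi$ are bounded. So its projection $\Psi_0$ on the representations whose Casimir eigenvalue exceeds $Z^2$ in modulus has $\|\Psi_0\|_2\ll1/Z$. The rest of $\Psi$ involves $O(Z^A)$ cuspidal representations, for an absolute $A\geq1$, and Eisenstein series of parameter $O(Z)$. Cut the range of this parameter into intervals of length a small multiple of $1/\log L$.

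Since $T(l)^2-T(l^2)=1$, this writes $\Psi-\Psi_0$ as an orthogonal sum of $O(Z^A\log L)$ functions $\Psi_i$ with the following property: $\Psi_i$ lies in a closed Hecke stable subspace on which, for each $l$, one of $\pm T(l)$, $\pm T(l^2)$ is at least $1/4$. The corresponding ${\mathcal A}_i$ is $\gg L/\log L$ on this subspace. So $\Psi_i={\mathcal A}_i\Phi_i$ with $\|\Phi_i\|_2\ll L^{-1+\eps}$, and (\ref{two}) gives
$$W\Psi(x)\ll r+r^{-3/2}\bigl(Y^2Z^{-1}+Z^AL^{-1/2+\eps}\bigr).$$
With $Z=L^{1/(4A)}$, $r=Z^{-1/4}$ and $Y\leq Z^{1/8}$, this is $O(Z^{-1/4})$, as required.

\medskip
{\it The parabolic case.} Suppose that an exceptional parabolic $\sigma$ does occur. It fixes a cusp $\sigma_1\infty$, where $\sigma_1\in\SL_2(\Z)$ has size $O(YL^2)$. Since $\sigma$ is too small to be scalar modulo $p$, its only fixed point modulo $p$ is $k_p\infty$. So $\sigma_1^{-1}k\in K_0(p)$. Replace $x$ by $\sigma_1^{-1}x$, and move $n(t)\ga_p^{-1}$ to the real place by a rational matrix. After an affine change of the variable $t$, we get $|W\Psi(x)|=|\E_t\,\phi(s_0+t/p)\,e_p(h't)|$ for some $s_0$ and $h'$, where
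$$\phi(s)=\Psi\bigl(n(s)\,\diag(y,1)\,\kappa\bigr),\qquad s\in\R/\Z,\qquad\kappa\in{\rm SO}(2),\qquad L^{-5}\ll py\ll L^5 .$$

All the Fourier coefficients of $\phi$ are $O(y^{\delta_0})$, for an absolute $\delta_0>0$. We recall the argument, which is that of Section 3 of \cite{V}. Absorb $\kappa$ into $\Psi$. The coefficient of index $j$ does not change if $\Psi$ is replaced by $\Psi_U(g)=U^{-1}\int_0^U\Psi(gn(s))e^{-2\pi ijys}ds$. By Cauchy--Schwarz and the effective equidistribution of closed horocycles, its square is $\ll\|\Psi_U\|_2^2+U^{O(1)}y^{\delta_1}$. The decay of matrix coefficients gives $\|\Psi_U\|_2^2\ll U^{-\delta_1}$. Here $\delta_1>0$ is absolute, and we take for $U$ a small power of $1/y$.

The function $\phi$ is bounded and $O(1/y)$-Lipschitz, so it differs from its Fej\'er mean of order $L/y$ by $O(L^{-1/2})$. Only $O(L^6)$ frequencies of this mean lie in a given class modulo $p$. Hence
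$$W\Psi(x)\ll L^{-1/2}+L^6(L^5/p)^{\delta_0},$$
which saves a power of $p$ if $L$ is a small enough power of $p$. $\hfill\Box$

\bigskip
Assume now that $p^3|N$, and let $g$ satisfy $\hgt(g\ga_p)\leq p^\eta$, with $\eta\leq1/2$ as in Lemma \ref{amplify}. Then $a^g(h)\ll p^{-\eta}$ for all $h$. For non-trivial $\chi$, the evaluation of a Gauss sum gives
$$\Bigl|\sum_{z\neq0}a^g(z)\chi(z)e_p(-t_0z)\Bigr|=\sqrt p\ \Bigl|\E_t\,\Psi\bigl(gn(t/p)\bigr)\overline{\chi}(t-t_0)\Bigr|\ll p^{1/2-\eta}.$$
For trivial $\chi$ the sum is $O(1)$, by Fourier inversion. So for large $p$, Lemma \ref{prime} applies with the exponent $\eta/2$, and $\NN(a^g)\ll p^{-\delta}$.

For the other $g$ we have $\NN(a^g)\leq1$, and by Lemma \ref{cusp} they carry a mass $O(c(N)p^{-\eta/4})$. Lemma \ref{reduction} now gives Theorem \ref{main} when $Q$ is a prime, and the proof is complete.

\vskip1cm
\noindent{\bf NB:} for $B={\rm M}_2(\Q)$, Theorem \ref{joint} gives equidistribution only when some suitable $Q$ exceeds a fixed power of $N$. This restriction comes entirely from the factor $N^\eps$ in Lemma \ref{cusp}.

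\end{document}
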